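\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lem}[trm]{Lemma}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{prop}[trm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RSC}{\mathcal{R}(S,C)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\begin{center}
\Large The Gromov-Hausdorff closure of Riemannian 2-manifolds\\ with bounded total absolute curvature
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every closed surface $S$ and every $C\ge0$ we determine the Gromov-Hausdorff closure of the class of Riemannian 2-manifolds that are homeomorphic to $S$ and have total absolute curvature at most $C$. No contractibility or non-collapsing condition is imposed, and the same constant $C$ appears in the necessary and in the sufficient condition. We also find all possible limits of the curvature measures. This completes descriptions due to Burago, Shioya and Dott.
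\end{abstract}

\section{Introduction}
Alexandrov's \emph{surfaces with bounded curvature} are the uniform limits of Riemannian 2-manifolds whose total absolute curvature stays bounded \cite{AZ67,Res93}. Under the weaker Gromov-Hausdorff convergence the manifolds may also pinch, collapse and lose topology. Fix a closed connected surface $S$ and $C\ge0$. Let $\RSC$ be the class of smooth Riemannian 2-manifolds $R$ such that:
\begin{itemize}
\item[1)] $R$ is homeomorphic to $S$.
\item[2)] The Gaussian curvature satisfies $\int_R|\kappa|\,dA\le C$.
\end{itemize}
Which compact metric spaces are limits of sequences $R_n\in\RSC$?

Burago announced results for the sphere \cite{Bur65}. Shioya determined the topology of the limits \cite{Shi99}, and Dott described the limits when the curvature bound is dropped \cite{Dot24}. The closest predecessor of our work is Dott's paper \cite{Dot25}. It treats \emph{uniformly semi-locally 1-connected} sequences, which satisfy a further condition:
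\begin{itemize}
\item[3)] For some $\varepsilon>0$ and all $n$, the loops in $R_n$ of diameter at most $\varepsilon$ are contractible.
\end{itemize}
Dott shows that such a limit is assembled from surfaces with bounded curvature, subject to an inequality involving $C$. Conversely, he approximates these spaces by manifolds of total absolute curvature at most $C+o(1)$. He also remarks that \cite{Dot24} suggests a route to the general case.

We answer the question without condition 3) and without the error $o(1)$. The answer involves an effect that condition 3) excludes: a vanishing handle or cross-cap can absorb one atom of positive curvature.

We first describe the spaces that occur. For a closed surface $T$ with bounded curvature, $\omega_T$ denotes the curvature measure, $\theta_T(q)=2\pi-\omega_T(\{q\})$ the total angle at $q$, and $e(T)=2-\chi(T)$ the Euler genus. Points with $\theta_T(q)=0$ are allowed and are called \emph{peak points}.

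A \emph{string} $Z$ is built from an interval $[0,l]$, $l>0$, and at most countably many non-overlapping, non-degenerate subintervals $[a_i,b_i]$. Each of them is replaced by a 2-sphere $T_i$ with bounded curvature. The sphere is attached at two points, again called $a_i$ and $b_i$, whose distance in $T_i$ is $b_i-a_i$. We give $Z$ the natural length metric, in which the remaining points of $[0,l]$ keep their distances. Put
\[
\sigma_i=\omega_{T_i}-2\pi\delta_{a_i}-2\pi\delta_{b_i},\qquad \omega_Z=2\pi\delta_0+2\pi\delta_l+\sum_i\sigma_i .
\]
If there are infinitely many spheres, we require $\diam T_i\to0$ and $\sum_i|\sigma_i|(T_i)<\infty$. A string without spheres is a \emph{segment}.

A \emph{pearl space} is a connected length space $X$ obtained from a disjoint union $Z_1\sqcup\dots\sqcup Z_N$ of strings and closed surfaces with bounded curvature by identifying finitely many points. On strings only the endpoints may be used. The name and the topological shape come from \cite{Shi99}. The \emph{sheets} of $X$ are the closed surfaces among the $Z_i$ and the spheres in the strings. With $k(p)$ the number of preimages of $p\in X$, we set
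\begin{gather*}
\omega_X=\sum_{i=1}^N\omega_{Z_i}-4\pi\sum_{p}(k(p)-1)\delta_p,\\
\beta(X)=\sum_p(k(p)-1)-N+1,\qquad e(X)=2\beta(X)+\sum_{\text{sheets }T}e(T).
\end{gather*}
Thus $\beta(X)$ counts the independent cycles created by the identifications. These data depend only on the metric space $X$ (Lemma \ref{lem_pearl}). We also regard a point as a pearl space, with no sheets, $\beta=e=0$ and $\omega_X=4\pi\delta$.

Our main result is the following:

\begin{trm}\label{trm_main}
A compact metric space $X$ with more than one point is the Gromov-Hausdorff limit of a sequence in $\RSC$ if and only if the following statements hold:
\begin{itemize}
\item[1)] $X$ is a pearl space and $e(X)\le e(S)$.
\item[2)] If $S$ is orientable, then all sheets are orientable. If $S$ is non-orientable, then some sheet is non-orientable, or $\beta(X)\ge1$, or $e(X)<e(S)$.
\item[3)] Let $\alpha_1\ge\alpha_2\ge\dots$ be the masses of the atoms of $\omega_X^+$, continued by zeros. Put $j=\frac12(e(S)-e(X))$ if $S$ is orientable and $j=e(S)-e(X)$ otherwise. Then
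\[
2\bigl(\omega_X^+(X)-\alpha_1-\dots-\alpha_j\bigr)-2\pi\chi(S)\le C .
\]
\end{itemize}
A point is such a limit if and only if $2\pi|\chi(S)|\le C$.
\end{trm}

We deduce this from two statements that also keep track of the curvature measures. Let $\mu_n$ and $\mu$ be signed measures on compact metric spaces $X_n$ and $X$, with $|\mu_n|(X_n)$ bounded. We write $(X_n,\mu_n)\to(X,\mu)$ if there are Borel $\varepsilon_n$-isometries $\Phi_n\colon X_n\to X$, $\varepsilon_n\to0$, such that $(\Phi_n)_*\mu_n\to\mu$ weakly.

A finitely supported function $c\colon X\to\{0,1,2,\dots\}$ on a pearl space is \emph{$S$-admissible} if:
\begin{itemize}
\item[a)] $\sum_pc(p)=e(S)-e(X)$.
\item[b)] If $S$ is orientable, then all sheets are orientable and all values of $c$ are even.
\item[c)] If $S$ is non-orientable, then some sheet is non-orientable, or $\beta(X)\ge1$, or $c\ne0$.
\end{itemize}
The number $c(p)$ will be the Euler genus that disappears into $p$. We put
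\[
\omega_{X,c}=\omega_X-2\pi\sum_pc(p)\delta_p .
\]

\begin{trm}\label{trm_limit}
Let $R_n\in\RSC$ and $(R_n,\omega_{R_n})\to(X,\mu)$. Then $X$ is a pearl space and $\mu=\omega_{X,c}$ for an $S$-admissible function $c$. In particular, $|\omega_{X,c}|(X)\le C$.
\end{trm}

The converse holds with the same constant:

\begin{trm}\label{trm_converse}
Let $X$ be a pearl space and $c$ an $S$-admissible function with $|\omega_{X,c}|(X)\le C$. Then there are $R_n\in\RSC$ with $(R_n,\omega_{R_n})\to(X,\omega_{X,c})$.
\end{trm}

Restoring condition 3), we obtain an exact form of the results of \cite{Dot25}:

\begin{cor}\label{cor_contr}
A compact metric space $X$ is the limit of a uniformly semi-locally 1-connected sequence in $\RSC$ if and only if it is a pearl space with $e(X)=e(S)$ and $|\omega_X|(X)\le C$ which, unless $S$ is a sphere, has a sheet homeomorphic to $S$.
\end{cor}

For spaces other than a point, $|\omega_X|(X)\le C$ is Dott's inequality, by formula \eqref{eq_atom} below. It fails without condition 3): a segment has $|\omega_X|(X)=4\pi$ and is a limit of flat Klein bottles.

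The exact constant matters at the smallest value of $C$. If $\chi(S)\le0$, then $\mathcal R(S,-2\pi\chi(S))$ consists of the non-positively curved metrics on $S$. Hence Theorem \ref{trm_main} contains the following:

\begin{cor}
Let $\chi(S)\le0$. A compact metric space $X$ with more than one point is a limit of non-positively curved Riemannian metrics on $S$ if and only if it satisfies 1) and 2) of Theorem \ref{trm_main} and $\omega_X^+$ is concentrated on at most $j$ points.
\end{cor}

For example, the boundary of a tetrahedron is a limit of non-positively curved orientable surfaces of a fixed genus if and only if that genus is at least $4$.

Our proofs use conformal coordinates and do not rely on \cite{Shi99,Dot24,Dot25}. The plan of combining degenerating conformal structures with a blow-up analysis was put forward by Li, Sun and Tang \cite{LST}. It has a precursor, under an $L^2$ curvature bound, in X.~Chen's bubble trees \cite{Che98}. Uniform convergence when positive curvature does not concentrate to $2\pi$ is studied in \cite{Deb20,CL}. Under a lower curvature bound, an integer-valued function on the limit related to our $c$ is constructed in \cite{AKP}.

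\subsection{Organization}
Section \ref{sec_pre} collects the results we use. Section \ref{sec_loc} contains estimates on conformal discs and cylinders. We prove Theorem \ref{trm_limit} in Section \ref{sec_lim}. Section \ref{sec_conv} proves Theorem \ref{trm_converse} and then derives Theorem \ref{trm_main} and Corollary \ref{cor_contr}.

\section{Preliminaries}\label{sec_pre}
Conformal maps may reverse orientation. We write $\Sp^1=\R/2\pi\mathbb Z$, $D_r=\{|z|<r\}$ and $D=D_1$. Distances and diameters of a subsurface are computed with curves inside that subsurface.

\subsection{Convergence of metric spaces}
An \emph{$\varepsilon$-isometry} changes distances by at most $\varepsilon$ and has $\varepsilon$-dense image. A sequence of Borel $\varepsilon_n$-isometries with $\varepsilon_n\to0$ will be called \emph{almost isometries}. Their existence is equivalent to Gromov-Hausdorff convergence \cite[Section 7.3]{BBI01}.

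We use the following standard facts. If $X_n\to X$ and $|\mu_n|(X_n)\le C$, then a subsequence of $(X_n,\mu_n)$ converges to some $(X,\mu)$ with $|\mu|(X)\le C$. The limit is unique up to a measure-preserving isometry. Finally, as long as total variations are bounded, a limit of limits is the limit of a diagonal sequence.

\begin{lem}\label{lem_glue}
Let closed surfaces $X_n$ with length metrics be cut, along $m$ disjoint two-sided simple closed curves whose lengths tend to zero, into pieces $Q_{1,n},\dots,Q_{N,n}$. Assume that the pattern does not depend on $n$. Let $Q_{i,n}\to Z_i$ be almost isometries under which every boundary curve converges to a point. Let $X$ be obtained from $\bigsqcup Z_i$ by identifying the two points that belong to each curve. Then these maps combine to almost isometries $X_n\to X$.
\end{lem}
\begin{proof}
Follow a path in $X_n$ until it meets one of the curves. Replace the portion up to its last visit to that curve by an arc of the curve, and continue in the same way. This adds $o(1)$ to the length. So, up to $o(1)$, distances in $X_n$ are computed by chains of at most $m+1$ paths, each in a single piece, which are linked across the curves. Distances in $X$ are computed by the corresponding chains in the spaces $Z_i$. Each link contributes an error $o(1)$.
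\end{proof}

\subsection{Surfaces with bounded curvature}
Let $h$ be a smooth metric on a surface. A function $u\in L^1_{loc}$ is \emph{$\delta$-subharmonic} if its Laplacian $\Delta u$ is a signed Radon measure. This measure depends only on the conformal class of $h$. We then call $g=e^{2u}h$ a \emph{subharmonic metric}, with curvature measure
\[
\omega_g=\kappa_h\,dA_h-\Delta u .
\]
Locally $u$ is a difference of subharmonic functions, so it is defined outside a set of length zero. The $g$-length of an $h$-rectifiable curve is $\int e^u\,ds_h$, and $d_g$ is the infimum of such lengths. The next two theorems are due to Reshetnyak, with the global form of the first due to Huber; see \cite[Section 7]{Res93}, \cite{Hub60} and \cite{FS23}.

\begin{trm}\label{trm_resh}
Let $g$ be a subharmonic metric on a closed surface $T$. Assume that every point $q$ with $\omega_g(\{q\})\ge2\pi$ is the endpoint of a non-constant curve of finite $g$-length. Then $d_g$ induces the topology of $T$, and $(T,d_g)$ is a surface with bounded curvature and curvature measure $\omega_g$. Every closed surface with bounded curvature arises in this way.
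\end{trm}

Orientability is not needed here, because changes of isothermal coordinates are holomorphic or antiholomorphic. The \emph{potential} of a measure $\nu$ in the plane is $-\frac1{2\pi}\int\log|z-\zeta|\,d\nu(\zeta)$.

\begin{trm}[{\cite[Theorem 7.3.1]{Res93}}]\label{trm_resh_conv}
Let $\nu_n^1\to\nu^1$ and $\nu_n^2\to\nu^2$ be weakly convergent non-negative measures supported in a fixed compact subset of the plane. Let $V_n$ and $V$ be the potentials of $\nu_n^1-\nu_n^2$ and $\nu^1-\nu^2$. Let $B$ be a closed disc with $\nu^1(\{z\})<2\pi$ for all $z\in B$. Then the distances induced on $B$ by $e^{2V_n}|dz|^2$ converge uniformly to the distance induced by $e^{2V}|dz|^2$.
\end{trm}

Let $g$ be a subharmonic metric on a surface $W$ without boundary, and let $g_n$ be defined on an exhaustion of $W$. We say that $g_n\to g$ \emph{locally} if the following holds for every $L>0$, every compact $Q\subset W$ and every compact neighborhood $Q'$ of $Q$. A curve in $Q$ of length $l\le L$ in one of the metrics $g_n$, $g$ can be replaced by a curve in $Q'$, with the same endpoints, of length at most $l+o(1)$ in the other. The error is required to be uniform in the curve. On a closed surface this implies $d_{g_n}\to d_g$ uniformly.

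\begin{cor}\label{cor_local}
Let $g_n=e^{2u_n}h_n$ be subharmonic metrics, where $h_n\to h$ smoothly on compact sets and $u_n\to u$ in $L^1_{loc}(W)$. Assume that $\omega_{g_n}=\nu_n^1-\nu_n^2$ for weakly convergent non-negative measures, and that all atoms of $\lim\nu_n^1$ are less than $2\pi$. Then $g=e^{2u}h$ is subharmonic, $\omega_{g_n}\to\omega_g$ weakly and $g_n\to g$ locally.
\end{cor}
\begin{proof}
The first two claims follow by taking distributional limits. Isothermal coordinates depend smoothly on the metric. So around every point there are $h_n$-conformal charts $\psi_n\colon D\to W$ that converge smoothly to an $h$-conformal chart $\psi$. We call them \emph{converging charts}.

Write $\psi_n^*g_n=e^{2v_n}|dz|^2$ and cut off the measures outside $D_{3/4}$. Then $v_n$ is the sum of a potential and a function harmonic on $D_{3/4}$. Both summands converge in $L^1_{loc}$, so the second converges uniformly on $B=\bar D_{1/2}$. By Theorem \ref{trm_resh_conv}, the distances induced on $B$ converge uniformly to a continuous metric.

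Cover $Q$ by finitely many sets $\psi(D_{1/8})$ whose charts take values in $Q'$. There is $\eta>0$ such that, for large $n$, a curve starting in $Q$ of $g$- or $g_n$-length at most $\eta$ stays in one of the sets $\psi(D_{1/3})$. Cut the given curve into at most $L/\eta+1$ such parts and replace each inside its chart. Since $\psi_n^{-1}\circ\psi\to\mathrm{id}$ uniformly on $B$, each replacement costs $o(1)$.
\end{proof}

\subsection{Degeneration of conformal structures}
A \emph{surface with cylindrical ends} is a surface $W=T\setminus F$, with $T$ closed and $F$ finite and non-empty, together with a smooth metric $h$ in which the points of $F$ have disjoint punctured neighborhoods isometric to $[-5,\infty)\times\Sp^1$. We use coordinates $(t,\varphi)$ on the ends. Removing the parts $\{t>\tau\}$ leaves a compact surface $W_\tau$. The coordinate $z=e^{-t-i\varphi}$ extends the conformal structure to $T$.

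For a function $u$ on a cylinder, $\bar u(t)$ denotes its mean over $\{t\}\times\Sp^1$. The projection of $\Delta u$ to the $t$-axis is $2\pi\bar u''$. If $g=e^{2u}h$ extends to a subharmonic metric on $T$, then Jensen's formula gives, on the end at $q\in F$,
\begin{equation}\label{eq_flux}
\omega_g(\{t>\tau\}\cup\{q\})=2\pi\bigl(1+\bar u'(\tau+)\bigr),\qquad \theta_T(q)=-2\pi\lim_{\tau\to\infty}\bar u'(\tau+).
\end{equation}

We need Deligne-Mumford compactness in the following form.

\begin{prop}\label{prop_DM}
Let $R_n$ be Riemannian 2-manifolds homeomorphic to $S$, and let $P_n\subset R_n$ have a fixed finite cardinality of at least three. After passing to a subsequence, there are surfaces $W^1,\dots,W^r$ with cylindrical ends and conformal metrics $h_n$ on $R_n\setminus P_n$ such that:
\begin{itemize}
\item[1)] $(R_n\setminus P_n,h_n)$ is assembled, in a pattern independent of $n$, from copies of $W_0^1,\dots,W^r_0$ and flat cylinders. A cylinder either is of the form $[0,L_n]\times\Sp^1$ with $L_n\to\infty$ and joins two boundary circles, or is of the form $[0,\infty)\times\Sp^1$ and leads from a boundary circle to a point of $P_n$.
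\item[2)] On each $W^i_0$ the metrics $h_n$ converge smoothly to the metric $h$ of $W^i$. They agree with it on the collars $[-5,0]\times\Sp^1$.
\end{itemize}
\end{prop}

This is the thick-thin decomposition of the complete hyperbolic metric on $R_n\setminus P_n$; see \cite[Chapter IV]{Hum97} and \cite[Chapter 4]{Bus92}. The cusps and the collars of geodesics whose length tends to zero are conformal to flat cylinders, and $h_n$ is obtained by flattening the metric there. The remainder has bounded area and injectivity radius bounded below, and it subconverges smoothly. For non-orientable $S$ the only additional case is a shrinking one-sided geodesic. Its collar is conformally a flat M\"obius band, and we take a band of fixed width around the core as one of the $W^i_0$.

\subsection{Pearl spaces}
For a point $p$ of a pearl space, let $\ind(p)$ be the number of components of a small punctured ball around $p$. Let $\theta_X(p)$ be the sum of the total angles at all points of sheets lying over $p$.

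\begin{lem}\label{lem_pearl}
The sheets, $\omega_X$, $\beta(X)$ and $e(X)$ depend only on the metric space $X$. Moreover,
\begin{equation}\label{eq_atom}
\omega_X(\{p\})=2\pi(2-\ind(p))-\theta_X(p),\qquad \omega_X(X)=2\pi(2-e(X)).
\end{equation}
\end{lem}
\begin{proof}
The first formula follows from the definition, since $\ind(p)=k(p)$ at identification points. By Gauss-Bonnet each $\sigma_i$ has total mass zero. So a string has total curvature $4\pi$, and summing over the $Z_i$ gives the second formula.

Let $X^0$ be the set of points with a neighborhood homeomorphic to $\R^2$. Its components are the sheets with finitely many points removed. A point of a sheet is surrounded by arbitrarily short loops (Lemma \ref{lem_ends} below), so the sheets are the completions of these components in their length metrics. On $X^0$ the measure $\omega_X$ is the curvature measure of the sheets. Elsewhere it is purely atomic and given by the first formula. The second formula then determines $e(X)$ and $\beta(X)$.
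\end{proof}

\section{Local conformal estimates}\label{sec_loc}
This section provides estimates that do not depend on the conformal structure. Lemmas \ref{lem_disc} and \ref{lem_cyl} are variants of estimates in \cite{Res93,BM91,LST}; we include their short proofs.

\subsection{Discs}
First we show that a bounded number of punctures removes all concentration of curvature, at every scale.

\begin{lem}\label{lem_mark}
Every $R\in\RSC$ contains a set $P$ with $3\le\#P\le N(S,C)$ such that $|\omega_R|(\psi(D_{1/8}))\le1$ for every conformal embedding $\psi\colon D\to R\setminus P$.
\end{lem}
\begin{proof}
Choose a set $P_0$ of three points and give $R\setminus P_0$ its complete conformal hyperbolic metric. By a \emph{round disc} we mean the injective image of an open metric disc under the universal covering. The area is $2\pi(3-\chi(S))$, so the radii of round discs are bounded in terms of $S$. Call a round disc \emph{heavy} if its $|\omega_R|$-measure exceeds $1$. Since $|\omega_R|$ has bounded density with respect to hyperbolic area, the radii of heavy discs have a positive lower bound.

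Select heavy discs $B_1,B_2,\dots$ successively. At each step consider the heavy discs disjoint from those already selected, and take one whose radius $r_i$ is less than twice the infimum of their radii. The process stops after at most $C$ steps. Let $P_i$ be the projection of an $r_i/4$-net in the disc of radius $2r_i$ concentric with a lift of $B_i$. Its cardinality can be bounded in terms of $S$. Put $P=P_0\cup\bigcup_iP_i$.

Let $B$ be heavy, and let $B_i$ be the first selected disc that meets $B$. Then $B$ has radius at least $r_i/2$. So it contains a disc of radius $r_i/2$ centered within $3r_i/2$ of the center of $B_i$. Hence every heavy disc meets $P$.

Now lift $\psi$ to a univalent map $\tilde\psi$ into the Poincar\'e disc with $\tilde\psi(0)=0$, and put $a=|\tilde\psi'(0)|$. Koebe's theorems give
\[
\tilde\psi(D_{1/8})\subset D_{8a/49}\subset D_{a/4}\subset\tilde\psi(D).
\]
The projection of $D_{a/4}$ is a round disc that misses $P$. So it is not heavy.
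\end{proof}

\begin{lem}\label{lem_osc}
Let $u$ be $\delta$-subharmonic on a closed surface $T$, and let $\psi\colon D\to T$ be a conformal embedding. Then there is $m\in\R$ with $\|u\circ\psi-m\|_{L^1(D_{1/2})}\le K_0|\Delta u|(T)$, where $K_0$ is universal.
\end{lem}
\begin{proof}
Identify $D$ with its image. Let $\xi\in C_c^\infty(D_{1/2})$ have mean zero and $|\xi|\le1$. Solve $\Delta G=\xi\,dx\,dy$ on $T$ with $\int_DG\,dx\,dy=0$. The Dirichlet energy is conformally invariant, so the Poincar\'e inequality on $D$ gives
\[
\int_T|\nabla G|^2=-\int_DG\xi\le\mathrm{const}\cdot\|\nabla G\|_{L^2(D)} .
\]
Thus $\|G\|_{L^2(D)}$ is bounded by a universal constant. Interior estimates give $|G|\le K_0$ on $D_{3/4}$, and the maximum principle extends this bound to $T$. Therefore $|\int_Du\xi|=|\int_TG\,d(\Delta u)|\le K_0|\Delta u|(T)$. The claim follows by duality.
\end{proof}

\begin{lem}\label{lem_disc}
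Let $v$ be $\delta$-subharmonic on $D$ with $|\Delta v|(D)\le1$ and $\|v-m\|_{L^1(D)}\le K$. There is $\Lambda=\Lambda(K)$ such that, in the metric $e^{2v}|dz|^2$, straight segments in $D_{1/2}$ have length at most $\Lambda e^m$, and curves from $0$ to $\partial D_{1/2}$ have length at least $e^m/\Lambda$.
\end{lem}
\begin{proof}
Put $\nu=-\Delta v$ and $\Gamma(z,\zeta)=-\frac1{2\pi}\log\frac{|z-\zeta|}2\ge0$. Then $v=m+\int\Gamma(\cdot,\zeta)\,d\nu(\zeta)+H$ with $H$ harmonic. The $L^1$-norm of $H$ is bounded in terms of $K$, so $|H|\le K'=K'(K)$ on $\bar D_{1/2}$. Jensen's inequality gives
\[
e^{v(z)}\le e^{m+K'}\Bigl(1+\int e^{\Gamma(z,\zeta)}\,d\nu^+(\zeta)\Bigr).
\]
The integrals of $|z-\zeta|^{-1/2\pi}$ along segments in $D$ are uniformly bounded. This proves the upper bound.

For the lower bound we may assume that the curve stays in $\bar D_{1/2}$ and ends at $1/2$. We have $v(z)\ge m-K'-b(\operatorname{Re}z)$, where $b(x)=\int\Gamma(x,\operatorname{Re}\zeta)\,d\nu^-(\zeta)$. So the length is at least $e^{m-K'}\int_0^{1/2}e^{-b(x)}dx$. Since $\int_0^{1/2}b$ is universally bounded, Jensen's inequality finishes the proof.
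\end{proof}

\subsection{Cylinders and ends}
A $\delta$-subharmonic function $u$ on a flat cylinder is \emph{$K$-tame} if, for every flat unit disc $B_1(y)$ in the cylinder,
\[
|\Delta u|(B_{1/8}(y))\le1\quad\text{and}\quad\inf_{m\in\R}\|u-m\|_{L^1(B_{1/2}(y))}\le K .
\]

\begin{lem}\label{lem_cyl}
Let $u$ be $K$-tame on $(a-3,b+3)\times\Sp^1$, and measure lengths with $e^{2u}(dt^2+d\varphi^2)$. There is $\Lambda=\Lambda(K)$ such that:
\begin{itemize}
\item[1)] $\bar u$ is $\Lambda$-Lipschitz on $[a,b]$. For $t\in[a,b]$ we have $\|u-\bar u(t)\|_{L^1([t-1,t+1]\times\Sp^1)}\le\Lambda$, and $\{t\}\times\Sp^1$ has length at most $\Lambda e^{\bar u(t)}$.
\item[2)] Let $[t_1,t_2]\subset[a,b]$ with $t_2-t_1\ge1$, and put $l=\int_{t_1}^{t_2}e^{\bar u}$. The diameter of $[t_1,t_2]\times\Sp^1$ and the lengths of the segments $[t_1,t_2]\times\{\varphi\}$ are at most $\Lambda l$. Every curve joining the two boundary circles has length at least $l/\Lambda$.
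\end{itemize}
\end{lem}
\begin{proof}
Cover $[t-2,t+2]\times\Sp^1$ by a fixed number of overlapping discs. This gives a constant $m$ such that $\|u-m\|_{L^1}$ and $|\Delta u|$ are bounded on this set in terms of $K$. Hence $\|\bar u-m\|_{L^1}$ and $|\bar u''|$ are bounded on $[t-2,t+2]$, and so are $|\bar u-m|$ and $|\bar u'|$.

We may therefore apply Lemma \ref{lem_disc}, after rescaling, to every disc $B_{1/8}(y)$, with $m$ the value of $\bar u$ at the height of $y$. Summing over short segments gives all upper bounds. A curve that crosses a block $[t,t+1]\times\Sp^1$ passes through a point $y$ of its middle circle and leaves $B_{1/16}(y)$. Summing over non-overlapping blocks gives the lower bound.
\end{proof}

\begin{lem}\label{lem_ends}
\begin{itemize}
\item[1)] Let $g=e^{2u}h$ be a subharmonic metric on a surface $W=T\setminus F$ with cylindrical ends. Assume that $|\omega_g|(W)<\infty$ and that all atoms of $\omega_g$ are less than $2\pi$. Assume also that on each end $u$ is $K$-tame and $\int_0^\infty e^{\bar u}<\infty$. Then $g$ turns $T$ into a closed surface with bounded curvature.
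\item[2)] Let $T$ be a closed surface with bounded curvature and $F\subset T$ finite and non-empty. Its metric can be written as $e^{2u}h$, where $(T\setminus F,h)$ has cylindrical ends, each of $|\omega_T|$-measure at most $1$. On each end $u$ is $K$-tame for some $K$, and $\int_0^\infty e^{\bar u}<\infty$. Moreover $\bar u(t)\to-\infty$, and the lengths of the circles $\{t\}\times\Sp^1$ tend to zero.
\end{itemize}
\end{lem}
\begin{proof}
1) On an end we have $g=e^{2v}|dz|^2$ with $v=u-\log|z|$. By Lemma \ref{lem_cyl}, the mean of $|v|$ over $\{r<|z|<2r\}$ is $O(|\log r|)$. The same is true for the potential $V$ of the finite measure $-\Delta v$ on the punctured disc. So the harmonic function $v-V$ is $O(|\log|z||)$. It therefore differs from a multiple of $\log|z|$ by a function harmonic at $0$. Thus $g$ is subharmonic on $T$. The radial segments have finite length by Lemma \ref{lem_cyl}, and Theorem \ref{trm_resh} applies.

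2) Use Theorem \ref{trm_resh} and take small punctured coordinate discs as ends. Tameness follows from Lemma \ref{lem_osc}. The points of $F$ are at finite distance, so the lower bound in Lemma \ref{lem_cyl} gives $\int_0^\infty e^{\bar u}<\infty$. The rest follows from part 1) of that lemma.
\end{proof}

The last lemma of this section upgrades local convergence to global convergence.

\begin{lem}\label{lem_tails}
Let $(T,g)$ be a closed surface with bounded curvature, and let $W=T\setminus F$ be given cylindrical ends. Let $(Q_n,g_n)$ be compact surfaces with subharmonic metrics. Assume that, for each $\tau$ and large $n$, $Q_n$ is the union of $W_\tau$ and disjoint connected subsurfaces $E_{q,n}(\tau)$, $q\in F$, attached along the corresponding boundary circles. Assume that $g_n\to g$ locally on $W$ and
\[
\lim_{\tau\to\infty}\limsup_{n\to\infty}\diam E_{q,n}(\tau)=0\qquad(q\in F).
\]
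Let $\Phi_n\colon Q_n\to T$ be the identity on $W_{\tau_n}$ and send the rest of $E_{q,n}(\tau_n)$ to $q$. If $\tau_n\to\infty$ slowly enough, then the $\Phi_n$ are almost isometries.
\end{lem}
\begin{proof}
Given $\eta>0$, fix $\tau$ such that the sets $E_{q,n}(\tau)$, for large $n$, and the discs of $T\setminus W_\tau$ have diameter less than $\eta$. Take an almost shortest curve in $T$ between $x,y\in W_\tau$. Delete the portions between the first and last visits to these discs, as in Lemma \ref{lem_glue}. At most $\#F+1$ curves in $W_\tau$ remain. Replace them using local convergence, and link them inside the sets $E_{q,n}(\tau)$. This gives $d_{Q_n}(x,y)\le d_T(x,y)+\eta\,\#F+o(1)$. In particular these distances are bounded, and the same argument gives the inequality with $Q_n$ and $T$ interchanged. The set $W_\tau$ is $\eta$-dense in both spaces. Now let $\eta\to0$ slowly.
\end{proof}

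\section{Structure of the limit spaces}\label{sec_lim}
In this section we prove Theorem \ref{trm_limit}. Let $(R_n,g_n)\in\RSC$ have bounded diameters, and write $\omega_n=\omega_{R_n}$. We pass to subsequences freely.

Take $P_n$ from Lemma \ref{lem_mark} and $h_n$ from Proposition \ref{prop_DM}, and write $g_n=e^{2u_n}h_n$. Near a point of $P_n$ we have $h_n=|z|^{-2}|dz|^2$. So $u_n$ is $\delta$-subharmonic on $R_n$, and
\[
\Delta u_n=\kappa_{h_n}dA_{h_n}-\omega_n+2\pi\sum_{p\in P_n}\delta_p
\]
has bounded total variation. By Lemmas \ref{lem_mark} and \ref{lem_osc} there is $K$ such that
\begin{equation}\label{eq_star}
|\omega_n|(\psi(D_{1/8}))\le1,\qquad\inf_{m\in\R}\|u_n\circ\psi-m\|_{L^1(D_{1/2})}\le K
\end{equation}
for every conformal embedding $\psi\colon D\to R_n\setminus P_n$. In particular $u_n$ is $K$-tame on the cylinders, including their collars. Let $\Lambda$ be the constant of Lemma \ref{lem_cyl}.

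Let $[0,L]\times\Sp^1$ lie in one of the cylinders, and let $t$ divide $\int_0^Le^{\bar u_n}$ into equal halves. A curve from $\{t\}\times\Sp^1$ to the complement of $(-1,L+1)\times\Sp^1$ crosses $[-1,t]\times\Sp^1$ or $[t,L+1]\times\Sp^1$. Lemma \ref{lem_cyl} therefore gives
\begin{equation}\label{eq_length}
\int_0^Le^{\bar u_n}\,dt\le2\Lambda\diam R_n .
\end{equation}
As $\bar u_n$ is $\Lambda$-Lipschitz, it is also bounded above uniformly in $n$.

Let $Q\subset R_n$ be a compact subsurface bounded by circles $\{t\}\times\Sp^1$. We define $\omega_Q$ as $\omega_n|_Q$ plus, on each boundary circle, the uniformly distributed mass $2\pi\bar u_n'(t)$. Here the derivative is taken in the outward direction, so this mass is the total geodesic curvature of the circle. Hence $\omega_Q(Q)=2\pi\chi(Q)$, and each boundary term has total variation at most $2\pi\Lambda$. The boundary terms of adjacent subsurfaces cancel.

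\subsection{Bounded curvature of the sheets}
A \emph{window} is a surface $W=T\setminus F$ with cylindrical ends, together with embeddings of each $W_\tau$ into $R_n$ for large $n$, of one of two kinds:
\begin{itemize}
\item[1)] $W$ is one of the $W^i$, with its ends running into the adjacent cylinders.
\item[2)] $W=\R\times\Sp^1$ is placed in one of the cylinders by translations $t\mapsto t+t_n$, where the $h_n$-distance from $\{t_n\}\times\Sp^1$ to the boundary of that cylinder tends to infinity.
\end{itemize}

\begin{prop}\label{prop_window}
For every window, one of the following holds along a subsequence:
\begin{itemize}
\item[a)] $\bar u_n\to-\infty$ locally uniformly on the ends, and the $g_n$-diameter of each $W_\tau$ tends to zero.
\item[b)] $u_n\to u$ in $L^1_{loc}(W)$, and $g=e^{2u}h$ turns $T$ into a closed surface with bounded curvature. On $W$ we have $g_n\to g$ locally and $\omega_n\to\omega_T$ weakly. On the ends, $\bar u_n\to\bar u$ locally uniformly.
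\end{itemize}
\end{prop}
\begin{proof}
Let $m_n=\bar u_n(0)$ on one of the ends. These numbers are bounded above. Apply \eqref{eq_star} to a finite cover of $W_\tau$ by converging charts. The constants belonging to overlapping charts differ by bounded amounts, so $u_n-m_n$ is bounded in $L^1_{loc}(W)$. If $m_n\to-\infty$, then Lemmas \ref{lem_disc} and \ref{lem_cyl} give a).

Otherwise we may assume that $m_n$ converges. In a chart, $u_n$ is the sum of the potential of a bounded measure and a harmonic function that is bounded in $L^1_{loc}$. So a subsequence converges in $L^1_{loc}$ to some $u$. We may assume that $\omega_n^+$ and $\omega_n^-$ converge weakly on $W$. By \eqref{eq_star}, the atoms of their limits are at most $1$. Thus Corollary \ref{cor_local} applies, and $|\omega_g|(W)\le C$. On the ends $u$ is $K$-tame, and the equi-Lipschitz functions $\bar u_n$ converge locally uniformly to $\bar u$. Finally $\int_0^\infty e^{\bar u}<\infty$ by \eqref{eq_length}, so Lemma \ref{lem_ends} applies.
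\end{proof}

In case a) we put $e^{\bar u}=0$.

\begin{prop}\label{prop_piece}
Let $Q_n\subset R_n$ be obtained by truncating the ends of $W$ at heights $\tau_{q,n}\to\infty$. Assume that
\begin{equation}\label{eq_tight}
\int_0^{\tau_{q,n}}e^{\bar u_n}\longrightarrow\int_0^\infty e^{\bar u}\qquad(q\in F),
\end{equation}
which is the case whenever the heights grow slowly enough. Then $e^{\bar u_n(\tau_{q,n})}\to0$, and:
\begin{itemize}
\item[1)] In case a), $(Q_n,\omega_{Q_n})$ converges to a point of mass $2\pi\chi(Q_n)$.
\item[2)] In case b), $(Q_n,\omega_{Q_n})\to\bigl(T,\omega_T-2\pi\sum_{q\in F}\delta_q\bigr)$ under the maps of Lemma \ref{lem_tails}.
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{eq_tight} and locally uniform convergence, $\lim_\tau\limsup_n\int_\tau^{\tau_{q,n}}e^{\bar u_n}=0$. Lemma \ref{lem_cyl} shows that $e^{\bar u_n(\tau_{q,n})}\to0$ and that the tails $[\tau,\tau_{q,n}]\times\Sp^1$ satisfy the diameter condition of Lemma \ref{lem_tails}. This proves 1) and the metric part of 2).

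Let $\mu$ be a weak subsequential limit of the images of $\omega_{Q_n}$. It agrees with $\omega_T$ on $W$. On the end at $q$, let $\xi(t)$ be smooth and non-decreasing, with $\xi=0$ for $t\le\tau$ and $\xi=1$ for $t\ge\tau+1$. Extend it by $1$ to $q$ and by $0$ elsewhere. The boundary term of $\omega_{Q_n}$ cancels the one from integration by parts, so
\[
\int\xi\,d\omega_{Q_n}=2\pi\int\xi'\,\bar u_n'\,dt\longrightarrow2\pi\int\xi'\,\bar u'\,dt .
\]
Letting $\tau\to\infty$ and using \eqref{eq_flux}, we get $\mu(\{q\})=-\theta_T(q)=\omega_T(\{q\})-2\pi$.
\end{proof}

\subsection{Limits of cylinders}
Next we show that the parts between the windows of the first kind converge to strings or points.

\begin{prop}\label{prop_neck}
Let $N_n=[t_n^-,t_n^+]\times\Sp^1$ lie in one of the cylinders, with $t_n^+-t_n^-\ge1$ and $e^{\bar u_n(t_n^\pm)}\to0$. Along a subsequence, $(N_n,\omega_{N_n})$ converges either to a point of mass zero or to $(Z,\omega_Z-2\pi\delta_a-2\pi\delta_b)$, where $Z$ is a string with endpoints $a,b$. In the second case the boundary circles converge to $a$ and $b$.
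\end{prop}
\begin{proof}
\emph{Step 1: The profile.} Put $s_n(t)=\int_{t_n^-}^te^{\bar u_n}$ and $l_n=s_n(t_n^+)$. Define $f_n$ on $[0,l_n]$ by $f_n\circ s_n=e^{\bar u_n}$, and extend it continuously to $\R$ by constants. Then $f_n'\circ s_n=\bar u_n'$. So $f_n$ is $\Lambda$-Lipschitz and, including the boundary terms,
\begin{equation}\label{eq_profile}
(s_n)_*\omega_{N_n}=-2\pi f_n''.
\end{equation}
By \eqref{eq_length} we may assume that $l_n\to l$ and $f_n\to f$ uniformly. The function $f$ vanishes outside $(0,l)$, and $f_n''\to f''$ weakly. If $l=0$, then $\diam N_n\to0$ by Lemma \ref{lem_cyl}, and we are done because $\chi(N_n)=0$.

Let $l>0$, and let $A$ be the zero set of $f$ in $[0,l]$. For $x<y$ in $A$, let $N_n(x,y)$ be the part of $N_n$ on which $xl_n/l\le s_n\le yl_n/l$. The lengths of its boundary circles tend to zero. Its height in the coordinate $t$ is $\int ds/f_n$, which tends to infinity because $f$ is Lipschitz and $f(x)=0$. Let $d_n(x,y)$ be the distance between its boundary circles. By Lemma \ref{lem_cyl},
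\[
\Lambda^{-1}(y-x)-o(1)\le d_n(x,y)\le\diam N_n(x,y)\le\Lambda(y-x)+o(1).
\]
Since the circles are short, $d_n(x,z)=d_n(x,y)+d_n(y,z)+o(1)$ for $x<y<z$ in $A$. A diagonal argument gives an increasing bi-Lipschitz function $\rho\colon A\to[0,\infty)$ with $\rho(0)=0$ and $d_n(x,y)\to\rho(y)-\rho(x)$.

\emph{Step 2: The spheres.} Let $I_i=(x_i,y_i)$ be the components of $[0,l]\setminus A$. Choose $t_{i,n}$ such that $s_n(t_{i,n})$ is the midpoint of $I_i$. These heights define a window of the second kind. Since $f>0$ at the midpoint, we may assume that case b) of Proposition \ref{prop_window} holds for all $i$.

The functions $s_n(t_{i,n}+\cdot)$ converge locally uniformly to the solution $s$ of $s'=f(s)$ through the midpoint. This solution is a homeomorphism $\R\to I_i$, and $e^{\bar u}=f\circ s$. Hence $N_n(x_i,y_i)$ satisfies \eqref{eq_tight}. By Proposition \ref{prop_piece} it converges to a sphere $T_i$ with bounded curvature, and its boundary circles converge to points $a_i,b_i$. We have
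\[
d(a_i,b_i)=\rho(y_i)-\rho(x_i),\qquad\diam T_i\le\Lambda(y_i-x_i).
\]
Disjointness and lower semicontinuity give $\sum_i|\omega_{T_i}|(T_i\setminus\{a_i,b_i\})\le C$. By Gauss-Bonnet, $\theta_{T_i}(a_i)+\theta_{T_i}(b_i)=\omega_{T_i}(T_i\setminus\{a_i,b_i\})$. Thus $\sum_i|\sigma_i|(T_i)\le2C$. So replacing the intervals $[\rho(x_i),\rho(y_i)]\subset[0,\rho(l)]$ by the $T_i$ yields a string $Z$.

Define $\pr\colon Z\to[0,l]$ by $\rho^{-1}$ on $\rho(A)$ and by $s$ on $T_i\setminus\{a_i,b_i\}$. This map is continuous. Let $\tilde f_i$ equal $f$ on $I_i$ and zero elsewhere. Formula \eqref{eq_flux} gives $\theta_{T_i}(a_i)=2\pi f'(x_i+)$ and $\theta_{T_i}(b_i)=-2\pi f'(y_i-)$. It follows that $\pr_*\sigma_i=-2\pi\tilde f_i''$. The series $\sum\tilde f_i$ converges uniformly to $f$, and $\sum\sigma_i$ converges in total variation. Therefore
\begin{equation}\label{eq_sum}
\pr_*\sum_i\sigma_i=-2\pi f''.
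\end{equation}

\emph{Step 3: Convergence of the spaces.} Given $\eta>0$, choose $0=z_0<\dots<z_m=l$ in $A$ such that each $(z_{k-1},z_k)$ is one of the $I_i$ or has length at most $\eta$. Define $\Phi_n\colon N_n\to Z$ on $N_n(z_{k-1},z_k)$ by the map of Step 2 in the first case, and by the constant $\rho(z_{k-1})$ otherwise.

For two points in the same part, the distance in $N_n$ agrees with the distance in that part up to $o(1)$. For two points in different parts it is, up to $o(1)$, a sum of three terms: their distances to the two boundary circles that face each other, and the distance between these circles. The same decomposition holds in $Z$. The third term converges by Step 1, and $\Phi_n$ changes each of the other two by at most $\Lambda\eta+o(1)$. The image of $\Phi_n$ is $(2\Lambda\eta+o(1))$-dense, and $|\pr\circ\Phi_n-s_n|\le\eta+o(1)$. Letting $\eta\to0$ slowly, we obtain almost isometries $\Phi_n$ with $\pr\circ\Phi_n-s_n\to0$ uniformly.

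\emph{Step 4: Convergence of the measures.} Let $\mu$ be a weak subsequential limit of $(\Phi_n)_*\omega_{N_n}$. It agrees with $\sigma_i$ on each open set $T_i\setminus\{a_i,b_i\}$. So $\mu-\sum\sigma_i$ is concentrated on $\rho(A)$. By \eqref{eq_profile} and \eqref{eq_sum}, its image under $\pr$ vanishes. As $\pr$ is injective on $\rho(A)$, we conclude that $\mu=\sum\sigma_i$.
\end{proof}

\subsection{Curvature of the singular points}
\begin{proof}[Proof of Theorem \ref{trm_limit}]
By uniqueness of limits, it suffices to find a subsequence with a limit of the stated form. Apply Proposition \ref{prop_window} to $W^1,\dots,W^r$. Choose $\tau_n\to\infty$ so slowly that Proposition \ref{prop_piece} applies to the \emph{cores} $W^i_{\tau_n}$ and that $2\tau_n+1\le L_n$ for all finite cylinders. From each infinite cylinder, completed by its point of $P_n$, cut off a \emph{cap} $\{t\ge t_n\}$. Here $t_n\ge\tau_n+1$ is so large that $e^{\bar u_n(t_n)}$ and the diameter of the cap are at most $1/n$. The remaining pieces of $R_n$ are cylinders to which Proposition \ref{prop_neck} applies.

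The lengths of all cutting circles tend to zero. Every piece $Q$ converges to a closed surface with bounded curvature, to a string, or to a point of mass $2\pi\chi(Q)$. In the last case we call it \emph{collapsed}. Also $\omega_n=\sum_Q\omega_Q$. By Lemma \ref{lem_glue}, $X$ is the gluing of the limits of the pieces, and $\mu$ is the sum of the limit measures. In particular $X$ is a pearl space. If all pieces collapse, then $X$ is a point and we take $c=e(S)$.

Otherwise let $Z_1,\dots,Z_N$ be the limits of the non-collapsed pieces. Let $p\in X$ be the limit of a cutting circle. Let $S_p\subset R_n$ be the union of the collapsed pieces converging to $p$ and thin collars of the cutting circles converging to $p$. This is a connected compact surface. Distinct boundary circles of a non-collapsed piece converge to distinct points of its limit. So $S_p$ has exactly $k(p)$ boundary circles, and we can write
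\[
\chi(S_p)=2-k(p)-c(p),
\]
where $c(p)\ge0$ is the Euler genus of $S_p$. Put $c=0$ at all other points. The collapsed pieces at $p$ contribute the mass $2\pi\chi(S_p)$. By Propositions \ref{prop_piece} and \ref{prop_neck},
\[
\mu=\sum_{i=1}^N\omega_{Z_i}+2\pi\sum_p\bigl(\chi(S_p)-k(p)\bigr)\delta_p=\omega_{X,c},
\]
where $p$ runs through the limits of the cutting circles.

It remains to check admissibility. Since $\mu(X)=2\pi\chi(S)$, formula \eqref{eq_atom} gives $\sum c(p)=e(S)-e(X)$. If $S$ is orientable, then so are all sheets and all $S_p$, and hence $c$ is even. Finally, suppose that all sheets are orientable, $c=0$ and $\beta(X)=0$. Then $R_n$ is glued from orientable surfaces, namely the $S_p$ and the non-collapsed pieces, along a graph with $\beta(X)=0$ independent cycles. So $S$ is orientable.
\end{proof}

\section{The converse statement}\label{sec_conv}
We now prove Theorem \ref{trm_converse}. A pair $(X,\omega_{X,c})$ as in that theorem will be called a \emph{model}. We call it \emph{realizable} if the conclusion of the theorem holds. Limits of realizable models are realizable, by a diagonal argument. We simplify a given model in several steps, none of which increases the total absolute curvature. If $X$ is a point, it suffices to shrink a metric of constant curvature on $S$, so we exclude this case.

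\subsection{Simplification of the limit space}
Reducing to finitely many sheets is also the first step in \cite{Dot25}.

\begin{lem}\label{lem_finite}
Every model is a limit of models glued from finitely many closed surfaces and segments.
\end{lem}
\begin{proof}
Enumerate the spheres $T_i$ in the strings. Only finitely many contain an endpoint of their string or a point with $c(p)>0$. For large $n$, let $X_n\subset X$ be obtained by keeping, of each $T_i$ with $i>n$, only a shortest path from $a_i$ to $b_i$. This subset is isometrically embedded, and it is a pearl space with the same $\beta$ and $e$. The function $c$ is still admissible, and
\[
\omega_{X_n,c}=\omega_{X,c}-\sum_{i>n}\sigma_i .
\]
For $i>n$, the atoms of $\omega_{X,c}$ at $a_i$ and $b_i$ are sums of the non-positive atoms of the adjacent measures $\sigma_{i'}$. So removing $\sigma_i$ does not increase the total variation. Since $\diam T_i\to0$ and $\sum|\sigma_i|(T_i)<\infty$, these models converge to the given one. Finally, a string with finitely many spheres is a gluing of spheres and segments.
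\end{proof}

The next lemma replaces neighborhoods of finitely many points by cones. It applies in particular to peak points.

\begin{lem}\label{lem_cone}
Let $T$ be a closed surface with bounded curvature, and let $F\subset T$ be a non-empty finite set containing all peak points. There are subharmonic metrics $g_n$ on $T$ such that:
\begin{itemize}
\item[1)] The surfaces $T_n=(T,d_{g_n})$ have no peak points, and each $q\in F$ has a neighborhood isometric to a neighborhood of the apex of a Euclidean cone.
\item[2)] $\omega_{T_n}$ is obtained from $\omega_T$ by moving the mass of a small disc around each $q\in F$ to $q$.
\item[3)] $(T_n,\omega_{T_n})\to(T,\omega_T)$ under almost isometries that fix $F$.
\end{itemize}
\end{lem}
\begin{proof}
Write the metric as $g=e^{2u}h$ as in Lemma \ref{lem_ends}. On each end there are $t_n\to\infty$ with
\begin{equation}\label{eq_choice}
\bar u'(t_n+)<0,\qquad\frac{e^{\bar u(t_n)}}{|\bar u'(t_n+)|}\to0 .
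\end{equation}
Indeed, otherwise $-\bar u'(t+)\le Me^{\bar u(t)}$ for some $M$ and all large $t$. The right-hand side is integrable, which contradicts $\bar u\to-\infty$.

Let $\nu_n$ be obtained from $\omega_T$ by moving the mass of $\{t>t_n\}$ to $q$, for each $q\in F$. The difference $\nu_n-\omega_T$ has total mass zero, and its total variation tends to zero. Solve $-\Delta v_n=\nu_n-\omega_T$ on $T$, with mean zero for a fixed smooth metric. Then $v_n\to0$ in $L^1$. On compact subsets of $T\setminus F$ the $v_n$ are eventually harmonic, so they tend to zero uniformly there. Put $u_n=u+v_n$ and $g_n=e^{2u_n}h$. Then $\omega_{g_n}=\nu_n$, and $g_n\to g$ locally on $T\setminus F$.

By \eqref{eq_flux} and \eqref{eq_choice} we have $\nu_n(\{q\})<2\pi$. So $T_n$ is a surface with bounded curvature and without peak points. Near $q$ we have $g_n=|z^\gamma e^{H(z)}|^2|dz|^2$ with $\gamma>-1$ and $H$ holomorphic. The equation $\zeta^{\gamma+1}=(\gamma+1)\int z^\gamma e^Hdz$, integrated termwise, defines a local coordinate $\zeta$. In it, $g_n=|\zeta|^{2\gamma}|d\zeta|^2$. This proves 1) and 2).

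Formula \eqref{eq_flux} also shows that $\bar u_n'=\bar u'$ on $(0,t_n)$ and $\bar u_n'=\bar u'(t_n+)$ on $(t_n,\infty)$. As $\bar u_n(0)\to\bar u(0)$, we obtain
\[
\int_\tau^\infty e^{\bar u_n}=e^{o(1)}\Bigl(\int_\tau^{t_n}e^{\bar u}+\frac{e^{\bar u(t_n)}}{|\bar u'(t_n+)|}\Bigr)\longrightarrow\int_\tau^\infty e^{\bar u}.
\]
On each end $|\Delta u_n|$ has mass at most $1$, and $|\Delta u_n|(T)$ is bounded. By Lemma \ref{lem_osc} the $u_n$ are $K$-tame with a common $K$. Lemmas \ref{lem_cyl} and \ref{lem_tails} now give 3).
\end{proof}

\subsection{Construction of the manifolds}
We smooth with the heat semigroup; compare \cite{FR} for a similar use.

\begin{lem}\label{lem_smooth}
Let $T$ be a surface with bounded curvature that is homeomorphic to $S$, has no peak points and satisfies $|\omega_T|(T)\le C$. Then $(T,\omega_T)$ is realizable.
\end{lem}
\begin{proof}
Write the metric as $e^{2u}h$ with $h$ smooth, and let $H_t$ be the heat semigroup of $h$. The smooth measures $\nu_n=H_{1/n}\omega_T^+-H_{1/n}\omega_T^-$ have total mass $2\pi\chi(S)$ and total variation at most $C$. Solve $\Delta u_n=\kappa_hdA_h-\nu_n$, where $u_n$ has the same mean as $u$. Then $e^{2u_n}h$ belongs to $\RSC$. We have $H_{1/n}\omega_T^\pm\to\omega_T^\pm$ weakly, and hence $u_n\to u$ in $L^1$. Corollary \ref{cor_local} finishes the proof.
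\end{proof}

\begin{proof}[Proof of Theorem \ref{trm_converse}]
By Lemma \ref{lem_finite} we may assume that $X$ is glued from closed surfaces and segments. Subdivide the segments at the points where $c>0$. Call $p\in X$ \emph{special} if $k(p)\ge2$, or $c(p)>0$, or $p$ is an endpoint of a segment.

Apply Lemma \ref{lem_cone} to each sheet, with $F$ containing its peak points and its points over special points. Glue the new surfaces in the old pattern and keep $c$. The resulting measures are images of $\omega_{X,c}$ under maps that contract small discs. So their total variation is at most $C$, and we obtain models converging to the given one. We may therefore assume that the sheets have no peak points and are conical near all points over special points.

For each special $p$, let $S_p$ be a compact connected surface with $k(p)$ boundary circles and $\chi(S_p)=2-k(p)-c(p)$. We take it non-orientable if $S$ is non-orientable and $c(p)>0$, and orientable otherwise. It carries a metric of constant curvature whose boundary circles are geodesics of length $1$. If $\chi(S_p)<0$, such a metric is glued from hyperbolic pairs of pants. If $\chi(S_p)=0$, take a flat cylinder or M\"obius band. If $\chi(S_p)=1$, take a hemisphere.

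For small $\varepsilon>0$ we build a closed surface $X_\varepsilon$ as follows:
\begin{itemize}
\item[1)] At each point $q$ of a sheet $T$ over a special point, remove the open disc of radius $\varepsilon/\theta_T(q)$. Its boundary has length $\varepsilon$.
\item[2)] Replace each segment by a flat cylinder of the same length and circumference $\varepsilon$.
\item[3)] For each special $p$, scale $S_p$ by $\varepsilon$ and attach it by isometries to the $k(p)$ circles belonging to $p$.
\end{itemize}
Near each seam the metric is $dr^2+f(r)^2d\varphi^2$, with $f$ positive, continuous and piecewise smooth. So it is subharmonic, and $X_\varepsilon$ has no peak points. The seam at a cone point $q$ carries the curvature $-\theta_T(q)$, uniformly distributed. The seams at the flat cylinders carry none.

Thus the curvature of $S_p$ together with its seams is
\[
2\pi\chi(S_p)-\theta_X(p)=\omega_{X,c}(\{p\}).
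\]
No cancellation occurs in this sum. If $\chi(S_p)\le0$, all contributions are non-positive. If $\chi(S_p)=1$, then $k(p)=1$ and $c(p)=0$, so $p$ is the free end of a segment and $\theta_X(p)=0$. Away from these parts the curvature measure is unchanged. Consequently
\[
|\omega_{X_\varepsilon}|(X_\varepsilon)=|\omega_{X,c}|(X)\le C,\qquad 2\pi\chi(X_\varepsilon)=\omega_{X,c}(X)=2\pi\chi(S).
\]

If $S$ is orientable, we choose the attaching maps so that $X_\varepsilon$ is orientable. Let $S$ be non-orientable. If some sheet is non-orientable or $c\neq0$, then $X_\varepsilon$ is non-orientable. Otherwise $\beta(X)\ge1$, so some seam is non-separating. Composing its attaching map with a reflection if necessary, we again make $X_\varepsilon$ non-orientable. In all cases $X_\varepsilon$ is homeomorphic to $S$.

By Lemma \ref{lem_smooth}, $(X_\varepsilon,\omega_{X_\varepsilon})$ is realizable. By Lemma \ref{lem_glue}, it converges to $(X,\omega_{X,c})$ as $\varepsilon\to0$.
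\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{trm_main}]
By Theorems \ref{trm_limit} and \ref{trm_converse}, $X$ is a limit if and only if it is a pearl space with an admissible $c$ such that $|\omega_{X,c}|(X)\le C$. For a point this reads $2\pi|\chi(S)|\le C$.

Let $X$ have more than one point. The existence of an admissible $c$ is equivalent to 1) and 2); note that $e(X)$ is even when all sheets are orientable. Since $\omega_{X,c}(X)=2\pi\chi(S)$, we have
\[
|\omega_{X,c}|(X)=2\,\omega_{X,c}^+(X)-2\pi\chi(S).
\]
By \eqref{eq_atom}, all atoms of $\omega_X$ are at most $2\pi$. So $\omega_{X,c}^+$ is the restriction of $\omega_X^+$ to the complement of the support of $c$. This support has at most $j$ points, and any $j$ points can be chosen. Hence the minimum of $|\omega_{X,c}|(X)$ is attained and equals the left-hand side of 3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_contr}]
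If $S$ is a sphere, then condition 3) of the introduction is automatic and only $c=0$ can be admissible. So let $S$ be another surface. We use the decomposition of $R_n$ from the proof of Theorem \ref{trm_limit}.

Let the sequence be uniformly semi-locally 1-connected. For large $n$ every cutting circle is contractible and so bounds a disc. These discs are nested or disjoint, because $S$ is not a sphere. The piece outside the maximal discs contains a non-contractible loop, so it does not collapse. It is neither a disc nor a cylinder, and hence it is a core whose limit is homeomorphic to $S$. Thus $e(X)=e(S)$, $c=0$ and $|\omega_X|(X)\le C$.

Conversely, let $X$ be as stated. Theorem \ref{trm_converse} with $c=0$ gives $R_n\in\RSC$ converging to $X$. Suppose that a subsequence contains non-contractible loops $\gamma_n$ with $\diam\gamma_n\to0$. The sheet homeomorphic to $S$ is the limit of a core, whose window $W$ satisfies case b) of Proposition \ref{prop_window}. Comparing Euler characteristics shows that $R_n\setminus W_0$ consists of discs. So $\gamma_n$ meets $W_0$. By the lower bound in Lemma \ref{lem_disc}, $\gamma_n$ eventually lies in a coordinate disc of $W$. This contradiction shows that the sequence is uniformly semi-locally 1-connected.
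\end{proof}

\end{document}
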